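\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm}

\newcommand{\Mb}{\overline{\mathcal{M}}}
\newcommand{\vd}{\mathbf{d}}
\newcommand{\vk}{\mathbf{k}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title{Buryak-Shadrin Relations In Pixton's Ideal\\ And In The Integral Chow Ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\allowdisplaybreaks

\begin{abstract}
The Buryak-Shadrin conjecture, which is now a theorem, says that certain sums $B^m_{g,\vd}$ over rooted trees vanish with rational coefficients on $\Mb_{g,n+m}$ when $m\geq 2$ and $|\vd|\geq 2g+m-1$. We strengthen it in two ways. First, these relations and the master relation are consequences of Pixton's 3-spin relations. Second, in the integral Chow ring the classes $B^m_{g,\vd}$ are annihilated by an explicit integer depending only on $g$. The relations hold with coefficients in a ring $R$ if and only if $(2g+1)!$ is invertible in $R$, and in genus one the smallest annihilator is $12$. We also show that the bound on $|\vd|$ is sharp.
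\end{abstract}

\section{Introduction}

Relations among tautological classes on the moduli space $\Mb_{g,n}$ of stable curves are usually proved in cohomology or in the Chow ring, with rational coefficients. Two finer questions then remain. One is whether a given relation lies in the ideal of formal relations written down by Pixton \cite{P1}, also called the 3-spin relations. Pixton's relations hold in cohomology \cite{PPZ} and in the Chow ring \cite{J1}, but they are now known to miss some cohomological relations \cite{CK}. The other question is what becomes of the relation in the integral Chow ring of the moduli stack. We study both questions for the relations proposed by Buryak and Shadrin in \cite{BS}.

These relations live on $\Mb_{g,n+m}$, where the first $n$ marked points are called regular and the last $m$ are called frozen. For $\vd=(d_1,\ldots,d_n)\in(\mathbb{Z}_{\geq 0})^n$, the class $B^m_{g,\vd}$ is the coefficient of $x_1^{d_1}\cdots x_n^{d_n}$ in
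\begin{equation}\label{eqn:B}
B^m_g(\vx)=\sum_{T\in\cT^m_{g,n}}\xi_{T*}\bigg(\prod_{i=1}^n\frac{1}{1-x_i\psi_i}\prod_{e\in E(T)}\frac{-x_e}{1-x_e\psi_e}\bigg).
\end{equation}
Here $T$ runs over stable rooted trees with the frozen legs on the root, $x_e$ is the sum of the $x_i$ over the legs beyond the edge $e$, and $\psi_e$ is the $\psi$-class on the half of $e$ nearer to the root. This class has degree $|\vd|=\sum d_i$. Details are given in Section \ref{sec:trees}.

The conjecture of Buryak and Shadrin states that $B^m_{g,\vd}$ vanishes in rational cohomology for $m\geq2$ and $|\vd|\geq 2g+m-1$. They proved it for $g=0$, and for $n=1$ using \cite{LP}. Liu and Wang \cite{LW} reduced it to the case $m=2$, $|\vd|=2g+1$, and proved it for $g=1$. Blot, Lewa\'nski and Shadrin \cite{BLS} showed that this conjecture and the two other conjectures of \cite{BS} follow from a {\it master relation} $\Xi^m_{g,\vd}=0$, where $m\geq1$, and they proved the latter in the Gorenstein quotient. Blot, Sauvaget and Shadrin \cite{BSS} then proved the master relation by virtual localization. This settled the conjecture with rational coefficients.

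Our first result lifts the theorem of \cite{BSS} to the strata algebra.

\begin{thm}\label{thm:pixton}
Let $g\geq0$, $n\geq1$ and $|\vd|\geq 2g+m-1$. Then $B^m_{g,\vd}$ lies in Pixton's ideal for all $m\geq2$, and $\Xi^m_{g,\vd}$ lies in Pixton's ideal for all $m\geq1$.
\end{thm}

Formula \eqref{eqn:B} has integer coefficients, so it also defines classes in the integral Chow ring $\CH^*(\Mb_{g,n+m})$ of the stack. Write $\vd!=\prod d_i!$, and let $\rho_g$ be the product of all primes $p\leq g+1$.

\begin{thm}\label{thm:integral}
Let $g\geq0$, $n\geq1$, $m\geq2$ and $|\vd|\geq 2g+m-1$. In $\CH^*(\Mb_{g,n+m})$ we have
\[ \rho_g\,\vd!\,B^m_{g,\vd}=0 \qquad\text{and}\qquad \rho_g\,(2g+1)!\,B^m_{g,\vd}=0. \]
\end{thm}

\noindent
The proof of Theorem \ref{thm:integral} is independent of Theorem \ref{thm:pixton} and uses no Gromov-Witten theory, so it is also a new proof of the original conjecture. Both the range of degrees and the set of primes in this theorem are optimal.

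\begin{thm}\label{thm:sharp}
Fix $g\geq0$ and $m\geq2$.
\begin{itemize}
\item[(i)] If $|\vd|\leq 2g+m-2$, then $B^m_{g,\vd}\neq0$ in rational cohomology.
\item[(ii)] Let $R$ be a commutative ring. The classes $B^m_{g,\vd}$ vanish in $\CH^*(\Mb_{g,n+m})\otimes R$ for all $n\geq1$ and all $|\vd|\geq 2g+m-1$ if and only if $(2g+1)!$ is invertible in $R$.
\item[(iii)] If $|\vd|\geq m+1$, then $12\,B^m_{1,\vd}=0$. For $n=1$ the order of this class is exactly $12$.
\end{itemize}
\end{thm}

\noindent
Part (iii) is the integral form of the genus one theorem of \cite{LW}. For $g\geq2$ we determine the prime factors of the smallest common annihilator of the classes $B^m_{g,\vd}$, but not all their exponents.

The paper is arranged as follows. Section \ref{sec:prelim} fixes notation and defines the classes $B^m_{g,\vd}$ and $\Xi^m_{g,\vd}$. Section \ref{sec:criterion} gives a criterion for the vanishing of $B^m_{g,\vd}$ which is used for both of the first two theorems. Theorems \ref{thm:pixton}, \ref{thm:integral} and \ref{thm:sharp} are proved in Sections \ref{sec:pixton}, \ref{sec:integral} and \ref{sec:sharp}.

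\section{Preliminaries}\label{sec:prelim}

We work over $\mathbb{C}$. Whenever a moduli space of curves appears, it is assumed to be in the stable range.

\subsection{Tautological classes and Pixton's relations}

The strata algebra $\cS_{g,n}$ is the $\mathbb{Q}$-vector space with a basis of stable graphs decorated by monomials in $\kappa$- and $\psi$-classes. A decoration whose degree at some vertex exceeds the dimension of that vertex is zero. Products, pull-backs and push-forwards are defined by the usual rules \cite{GP,P1}. Pixton's relations form ideals $\cP_{g,n}\subset\cS_{g,n}$, and this system of ideals is closed under push-forward and pull-back along gluing and forgetful maps \cite[Proposition 1]{P1}. We put $\cQ_{g,n}=\cS_{g,n}/\cP_{g,n}$.

We write $\xi_T$ for the gluing map of a graph $T$, and $\pi_l$ for a map forgetting $l$ points. The string equation
\begin{equation}\label{eqn:string}
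\pi_{l*}\prod_{i=1}^n\frac1{1-x_i\psi_i}=(x_1+\cdots+x_n)^l\prod_{i=1}^n\frac1{1-x_i\psi_i}
\end{equation}
holds both in $\cS$ and in the integral Chow ring.

For a power series $f(\hbar)$ with $\log f=\sum_{k\geq0}c_k\hbar^k$, let
\[ \kappa(f)=\exp\Big(-\sum_{k\geq0}c_k\kappa_k\Big),\qquad \kappa_0=2g-2+n. \]
If $f(0)=1$ and $P$ is a polynomial in $\psi_1,\ldots,\psi_n$, we have the standard formula (see, for example, \cite{P2})
\begin{equation}\label{eqn:kappa}
\sum_{l\geq0}\frac1{l!}\,\pi_{l*}\Big(P\prod_{j=n+1}^{n+l}\psi_j\big(1-f(\psi_j)\big)\Big)=\kappa(f)\,P .
\end{equation}

The classes $\lambda_k\in\cS_{g,n}$ are defined by Mumford's formula \cite{Mu}, which we use in the form of a graph sum. Let $b_{2k}$ be the Bernoulli numbers and put
\[ \gamma(\hbar)=\epsilon^{-1/2}\exp\sum_{k\geq1}\frac{b_{2k}}{2k(2k-1)}\Big(\frac{\hbar}{\epsilon}\Big)^{2k-1}. \]
Then $\Lambda_g=\sum_{k\geq0}(-1)^k\lambda_k\,\epsilon^{g-1-k}$ is the sum over stable graphs, weighted by $1/|\mathrm{Aut}|$, with the decorations
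\begin{equation}\label{eqn:mumford}
\text{vertex: } \kappa(\gamma),\qquad \text{leg: }\gamma(\psi),\qquad \text{edge: }\frac{1-\epsilon\,\gamma(\psi)\gamma(\psi')}{\psi+\psi'}.
\end{equation}
Already in $\cS$, the class $\sum_k\lambda_k$ is preserved by forgetful pull-backs, and its pull-back along a gluing map is the product of the same classes on the vertices.

\subsection{Buryak-Shadrin classes}\label{sec:trees}

Let $m\geq1$. When $m=1$, the frozen point is denoted by $*$. Let $\cT^m_{g,n}$ be the set of stable rooted trees of genus $g$, with $n$ regular legs and $m$ frozen legs, such that the frozen legs are on the root and at least one regular leg lies beyond each edge. These trees have no automorphisms. A {\it star} is a rooted tree all of whose edges, if any, meet the root. Its other vertices are called {\it outer}.

The {\it type} of an edge $e$ is the pair $(h_e,I_e)$ formed by the genus and the set of legs of the part of the tree beyond $e$. For a set $I$ of regular legs we write $\vx_I=(x_i)_{i\in I}$, $\vd_I=(d_i)_{i\in I}$ and $x_I=\sum_{i\in I}x_i$, and we put $x_e=x_{I_e}$. The $\psi$-classes on the halves of $e$ nearer to and farther from the root are $\psi_e$ and $\psi'_e$.

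In the same way, a {\it tail} of a stable curve is a side of a separating node which contains some regular point and no frozen point. Two tails are disjoint or nested, and by stability they have different types. So the curves with a tail of type $e$ form a smooth divisor $\delta_e$. For a set $E$ of types and integers $a_e\geq1$ we have, both in $\cS$ and integrally,
\begin{equation}\label{eqn:delta}
\prod_{e\in E}\delta_e^{a_e}=\xi_{T*}\prod_{e\in E}(-\psi_e-\psi'_e)^{a_e-1}
\end{equation}
if $E$ is the set of edge types of a tree $T\in\cT^m_{g,n}$. Otherwise the product is zero.

The definition of $B^m_{g,\vd}$ in \cite{LW} is as follows (in \cite{BS} this class is called $\widetilde B^m_{g,\vd}$). Choose $T\in\cT^m_{g,n}$ and an integer $k_e\geq0$ for each edge. Attach $k_e+1$ extra legs to the vertex at the far end of $e$, decorate the tree by $\prod\psi_i^{d_i}\prod\psi_e^{k_e}$, and forget the extra legs. Then sum over all choices with the sign $(-1)^{|E(T)|}$. Applying \eqref{eqn:string} at each vertex, starting with those farthest from the root, gives \eqref{eqn:B}. For $n=0$ we put $B^m_g=1$.

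\subsection{Tail systems and the master relation}

A {\it family} $X$ with $m$ frozen legs is a collection of power series $X_g(\vx)=\sum_{\vd}X_{g,\vd}\,\vx^{\vd}$, for $g\geq0$ and $n\geq1$, whose coefficients are classes on $\Mb_{g,n+m}$ and which is compatible with permutations of the regular legs. Examples are $B^m$ and
\[ \Psi^m_g(\vx)=\prod_{i=1}^n(1-x_i\psi_i)^{-1}. \]

A {\it tail system} is a sequence $G=(G^k)_{k\geq0}$ of families with one frozen leg such that $G^k_{h,\vd}=0$ for $|\vd|<k$, and $\vd!\,G^k_{h,\vd}$ is divisible by $k!$. By the multinomial theorem, both conditions hold if $G^k_h(\vx_I)$ is divisible by $x_I^k$.

For a family $X$ and a tail system $G$, we define $(X\circ G)_g(\vx)$ as a sum over the stars $T\in\cT^m_{g,n}$. Regard the edges of $T$ as regular legs of the root with variables $y_e$, and put $X$ on the root. Then replace each power $y_e^k$, $k\geq0$, by the class $G^k_{h_e}(\vx_{I_e})$ on the outer vertex of $e$, and apply $\xi_{T*}$.

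On $\Mb_{h,I\cup\{*\}}$ consider the divisor
\[ \theta=\frac12\Big(x_I^2\psi_*+\sum_{i\in I}x_i^2\psi_i-\sum_e x_e^2\delta_e\Big), \]
and write $\theta^{[a]}=\theta^a/a!$, with $\theta^{[a]}=0$ for $a<0$. By Hain's formula \cite{Ha}, $\lambda_h\theta^{[h]}$ is the product of $\lambda_h$ and the double ramification cycle $\mathrm{DR}_h(\vx_I,-x_I)$. Define a tail system $\mathbb{D}$ and families $\Xi^m$ in the strata algebra by
\begin{equation}\label{eqn:master}
\mathbb{D}^k_h(\vx_I)=-\frac{x_I^{k+1}\lambda_h\theta^{[h]}}{1+x_I\psi_*},\qquad
\Xi^m_g=(\Psi^m\circ\mathbb{D})_g-\delta_{m,1}\frac{\lambda_g\theta^{[g]}}{1+x_{[n]}\psi_*},
\end{equation}
where $[n]=\{1,\ldots,n\}$. Up to an overall sign, $\Xi^m_g$ is the class of \cite{BSS} at $u=-1$. The master relation is the vanishing of $\Xi^m_{g,\vd}$ for $|\vd|\geq 2g+m-1$.

\section{A criterion for the vanishing of $B^m_{g,\vd}$}\label{sec:criterion}

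In this section all classes are taken either in $\cQ$ or in the integral Chow ring. We show that a degree bound for any one tail system implies the same bound for $B^m$. The argument is close in spirit to those of \cite[Sections 3 and 4]{LW} and \cite{BLS}.

\begin{prop}\label{prop:criterion}
Let $G$ be a tail system and $Z^m=\Psi^m\circ G$. Suppose that $\rho_g\,\vd!\,Z^m_{g,\vd}=0$ for all $g\geq0$, $m\geq2$ and $|\vd|>2g-2+m$. Then $\rho_g\,\vd!\,B^m_{g,\vd}=0$ in the same range.
\end{prop}

We first express $Z^m$ through $B^m$.

\begin{lem}\label{lem:ZBM}
Let $M^k=\pi_{k+1*}Z^{k+2}$, where $k+1$ frozen points are forgotten. Then $M$ is a tail system, and $Z^m=B^m\circ M$ for all $m\geq2$.
\end{lem}

\noindent
{\bf Proof}:
Let $F^k=\pi_{k+1*}\Psi^{k+2}$. By \eqref{eqn:string}, $F^k_h(\vx_I)=x_I^{k+1}\Psi^1_h(\vx_I)$, so $F$ is a tail system. The family $B^m\circ F$ is a sum over trees $T\in\cT^m_{g,n}$ together with a subset of the non-root vertices which have no further vertex beyond them. The summand is the one in \eqref{eqn:B}, multiplied by $-1$ for each vertex in the subset. The sum over subsets is zero unless $T$ has no edges. Hence $B^m\circ F=\Psi^m$.

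In $Z^m=(B^m\circ F)\circ G$, each vertex decorated by $G$ is attached either to the root or to a vertex decorated by $F$. Therefore $Z^m=B^m\circ M'$, where
\[ M'^k=G^k+F^k\circ G. \]
A term of $(F^k\circ G)_{h,\vd}$ is glued from classes $F^k_{h_0,(\vd_J,\mathbf{a})}$ and $G^{a_e}_{h_e,\vd_{I_e}}$. It is zero unless $|\vd|\geq|\vd_J|+|\mathbf{a}|\geq k$. After multiplication by $\vd!$, the outer factors are divisible by $\mathbf{a}!$, and $\vd_J!\,\mathbf{a}!\,F^k_{h_0,(\vd_J,\mathbf{a})}$ is divisible by $k!$. So $M'$ is a tail system.

It remains to apply $\pi_{k+1*}$ to $\Psi^{k+2}\circ G$. The stars whose root stays stable give $F^k\circ G$. The only other star has one edge and root $\Mb_{0,k+3}$. It gives $G^k$, because $\int_{\Mb_{0,k+3}}\psi^a=\delta_{a,k}$. Thus $M=M'$.
$\Box$

\vspace{6pt}
\noindent
{\bf Proof of Proposition \ref{prop:criterion}}:
We use induction on $2g+n$. Note that $\rho_h$ divides $\rho_g$ for $h\leq g$. By Lemma \ref{lem:ZBM}, the difference $Z^m_{g,\vd}-B^m_{g,\vd}$ is a finite sum of terms
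\[ \xi_{T*}\Big(B^m_{g_0,(\vd_J,\vk)}\otimes\bigotimes_{e}M^{k_e}_{h_e,\vd_{I_e}}\Big), \]
where $T$ is a star with at least one edge, $g_0$ is the genus of its root, and $J$ is the set of regular legs on the root. We show that $\rho_g\vd!$ annihilates each term.

Suppose $|\vd_J|+|\vk|>2g_0-2+m$. Each class $\vd_{I_e}!\,M^{k_e}_{h_e,\vd_{I_e}}$ is divisible by $k_e!$, and $\rho_g\,\vd_J!\,\vk!$ annihilates the root factor by induction.

Otherwise the inequality $|\vd|>2g-2+m$ forces $|\vd_{I_e}|>2h_e+k_e$ for some $e$. Then $\rho_g\,\vd_{I_e}!$ annihilates $Z^{k_e+2}_{h_e,\vd_{I_e}}$ by hypothesis, and so it annihilates the push-forward $M^{k_e}_{h_e,\vd_{I_e}}$.
$\Box$

\section{Proof of Theorem \ref{thm:pixton}}\label{sec:pixton}

In this section we work in $\cQ$, with scalars extended when needed. We construct a graph sum depending on two parameters, show that it is a polynomial in them, and obtain a relation among stars by setting one parameter to zero. The master relation is then deduced from this relation.

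The absence of poles along the discriminant is a case of Janda's theorem that relations from generically semisimple cohomological field theories follow from Pixton's relations \cite{J2,J3}. We give a direct proof in the form we need. The graph sums below are modelled on the equivariant theories of $\mathbb{P}^1$ and $[\mathbb{C}/\mathbb{Z}_2]$. Limits of such theories have been used to produce and compare relations in \cite{CJ} and \cite{GJ}.

\subsection{Graph sums attached to a function}

Let $W$ be a function of one variable with two nondegenerate critical points, indexed by $i=1,2$. Near the $i$-th one write $W=\mathrm{const}+v^2/2$. For a one-form $\omega=\sum_k c_kv^k\,dv$, put
\[ \la\omega\ra_i(\hbar)=\sum_{k\geq0}(2k-1)!!\,c_{2k}\,\hbar^k, \]
and extend this $\hbar$-linearly. This is the stationary phase expansion of the integral $(2\pi\hbar)^{-1/2}\int e^{-v^2/2\hbar}\omega$, and it satisfies
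\begin{equation}\label{eqn:parts}
\la f\,dW\ra_i=\hbar\,\la df\ra_i .
\end{equation}
For two forms $\omega_0,\omega_1$, let
\[ K_{ab}=\sum_i\la\omega_a\ra_i(\hbar)\,\la\omega_b\ra_i(-\hbar). \]
We call the pair $(\omega_0,\omega_1)$ {\it good} if the matrix $K$ is invertible and independent of $\hbar$. In this case
\[ E_{ij}=\frac{\delta_{ij}-\sum_{a,b}(K^{-1})_{ab}\,\la\omega_a\ra_i(\psi)\,\la\omega_b\ra_j(\psi')}{\psi+\psi'} \]
is a power series, because the numerator vanishes at $\psi'=-\psi$.

Fix a good pair and a form $\phi$ which is nonzero at the critical points. For forms $u_1,\ldots,u_n$, let $\Omega_g(u_1,\ldots,u_n)$ be the sum over stable graphs with vertices colored by $1$ and $2$, weighted by $1/|\mathrm{Aut}|$, with the following decorations. A vertex of color $i$ carries $\kappa(\la\phi\ra_i)$. A leg $l$ on it carries $\la u_l\ra_i(\psi_l)$. An edge between colors $i$ and $j$ carries $E_{ij}$. The result does not depend on the signs of the coordinates $v$.

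\begin{lem}\label{lem:airy}
Let $W=\zeta^3/3-s\zeta$ on a disc around $0$, with $s$ small. Suppose that all the forms above are holomorphic in $(\zeta,s)$, that $\phi$ has no zeros, and that $\omega_0,\omega_1$ are independent modulo $(s,\zeta^2)$. Then the coefficients of $K$ are holomorphic at $s=0$. If the pair is good, the image of $\Omega_g(u_1,\ldots,u_n)$ in $\cQ_{g,n}$ is also holomorphic at $s=0$.
\end{lem}

\noindent
{\bf Proof}:
First take $\phi=d\zeta$ and $\omega_a=\zeta^a d\zeta$. At the critical point $r=\pm\sqrt s$, the classical expansions of the Airy function and its derivative (see \cite{BJP}) read
\[ \la\zeta^a d\zeta\ra=(2r)^{-1/2}\,r^a\,\mathbf{B}_a\Big(\frac{-\hbar}{576\,r^3}\Big),\qquad
\mathbf{B}_a(T)=\sum_{k\geq0}\Big(\frac{1+6k}{1-6k}\Big)^{a}\frac{(6k)!}{(2k)!\,(3k)!}(-T)^k \]
for $a=0,1$. Since $\mathbf{B}_0(T)\mathbf{B}_1(-T)+\mathbf{B}_0(-T)\mathbf{B}_1(T)=2$, the pair is good, with matrix $K^0=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. Collect the powers of $2r$ at the vertices, where they give $(2r)^{g_v-1}$. Then our graph sum is, term by term, the one which defines the classes $\mathcal{R}^D_{g,\mathbf{a}}$ in \cite[Section 0.4]{PPZ}. The degree $D$ part of $\Omega_g(\zeta^{a_1}d\zeta,\ldots,\zeta^{a_n}d\zeta)$ is a constant multiple of
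\[ s^{(g-1+|\mathbf{a}|-3D)/2}\;\mathcal{R}^D_{g,\mathbf{a}}. \]
When the exponent is negative, $\mathcal{R}^D_{g,\mathbf{a}}$ is one of Pixton's relations. So these Airy graph sums are holomorphic in $\cQ$.

Next keep $\phi=d\zeta$ and let the other forms be arbitrary. By repeated division by $\zeta^2-s$ and by \eqref{eqn:parts}, each $\la\omega\ra_i$ is a combination of $\la d\zeta\ra_i$ and $\la\zeta d\zeta\ra_i$. The coefficients are power series in $\hbar$ which are holomorphic in $s$ and independent of $i$. In particular, $\la\omega_a\ra_i=\sum_c\la\zeta^c d\zeta\ra_i\,N_{ca}(\hbar)$ with $N$ invertible at $s=\hbar=0$, and $K=N(\hbar)^TK^0N(-\hbar)$ is holomorphic. If the pair is good, $E_{ij}$ is the Airy edge term plus
\[ \sum_{c,d}\la\zeta^c d\zeta\ra_i(\psi)\;\bigg[\frac{(K^0)^{-1}-N(\psi)K^{-1}N(\psi')^T}{\psi+\psi'}\bigg]_{cd}\;\la\zeta^d d\zeta\ra_j(\psi'), \]
and the matrix in brackets is a power series holomorphic in $s$. Expand each edge into these two terms and group together the vertices joined by Airy edges. This writes $\Omega_g$ as a combination, with holomorphic coefficients, of Airy graph sums multiplied by $\psi$-classes and glued together. So it is holomorphic in $\cQ$.

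Finally write $\phi=e^f d\zeta$, and let $\Omega^\tau$ be the graph sum defined with $\phi_\tau=e^{\tau f}d\zeta$ in place of $\phi$. Then
\[ \partial_\tau\Omega^\tau_g(u_1,\ldots,u_n)=-\pi_{1*}\big(\psi_{n+1}\,\Omega^\tau_g(u_1,\ldots,u_n,f\phi_\tau)\big). \]
Indeed, $\psi_{n+1}$ vanishes on a vertex which becomes unstable when the last leg is forgotten. On any other vertex we use $\kappa_k=\pi_1^*\kappa_k+\psi_{n+1}^k$, $\psi_{n+1}\psi_l=\psi_{n+1}\pi_1^*\psi_l$ and $\pi_{1*}\psi_{n+1}^{k+1}=\kappa_k$. By iterating this formula and using the previous case, we see that all $\tau$-derivatives of $\Omega^\tau_g$ at $\tau=0$ are holomorphic at $s=0$ in $\cQ$. The Laurent coefficients of $\Omega^\tau_g$ in $s$ are entire functions of $\tau$. Hence the negative ones vanish in $\cQ$ for all $\tau$, in particular for $\tau=1$.
$\Box$

By versality of the family $\zeta^3/3-s\zeta$, the lemma applies, after a change of coordinate, wherever two critical points of a family of functions merge at a simple zero of the discriminant.

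\subsection{Hodge classes}

For the function $\zeta-\epsilon\log\zeta$, which has one critical point, Stirling's series and \eqref{eqn:parts} give
\begin{equation}\label{eqn:stirling}
\la\zeta^k\,d\zeta/\zeta\ra=\epsilon(\epsilon+\hbar)\cdots\big(\epsilon+(k-1)\hbar\big)\,\gamma(\hbar),\qquad k\geq0.
\end{equation}
The next lemma belongs to the circle of ideas of \cite{J1,J2}.

\begin{lem}\label{lem:hodge}
If $n\geq1$ and $k>g$, then $\lambda_k=0$ in $\cQ_{g,n}$.
\end{lem}

\noindent
{\bf Proof}:
Take $W=z+q/z-\epsilon\log z$, $\phi=dz/z$ and $\omega_a=z^a\phi$. The critical points satisfy $z_1+z_2=\epsilon$ and $z_1z_2=-q$. Put $z=z_ie^y$. Then $\phi=dy$ and $W=z_ie^y-z_je^{-y}-\epsilon y+\mathrm{const}$, where $j\neq i$, and the Hessian is $z_i-z_j$. So the coefficients of $K$ lie in $\mathbb{Q}[\epsilon,q,(\epsilon^2+4q)^{-1}]$. By Lemma \ref{lem:airy} they are polynomials.

Give $z,\epsilon,\hbar$ degree $1$ and $q$ degree $2$. Then $K_{ab}$ has degree $a+b-1$, and $K_{11}$ is even in $\hbar$. Hence $K$ is independent of $\hbar$, and setting $\hbar=0$ gives $K=\left(\begin{smallmatrix}0&1\\1&\epsilon\end{smallmatrix}\right)$. The same argument now shows that $\Omega_g(z\phi,\phi,\ldots,\phi)\in\cQ_{g,n}[\epsilon,q]$.

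Set $(z_1,z_2)=(\epsilon,0)$. Then $\la\phi\ra_1=\gamma$, $\la z\phi\ra_1=\epsilon\gamma$ and $\la z\phi\ra_2=0$. It follows that $E_{12}=0$ and that $E_{11}$ is the edge term in \eqref{eqn:mumford}. So only color $1$ contributes, and the graph sum equals $\epsilon\Lambda_g$. This is a polynomial in $\epsilon$, which proves the lemma.
$\Box$

It follows that, in $\cQ$, the pull-back of $\lambda_g$ to a stratum is $\bigotimes_v\lambda_{g_v}$ if the graph is a tree, and is zero otherwise. Clader and Janda \cite{CJ} proved that the components of degree greater than $g$ of Pixton's double ramification formula lie in $\cP$. The part of that formula supported on trees is $\exp\theta$, up to a normalization in each degree. Multiplying by $\lambda_g$, we obtain
\begin{equation}\label{eqn:DR}
\lambda_g\,\theta^{g+1}=0\quad\text{in }\cQ
\end{equation}
for all integers $x_i$, and hence as a polynomial in $\vx$.

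\subsection{A relation among stars}

Let
\[ \sC(\hbar)=\sum_{k\geq0}(2k-1)!!\,\hbar^k=1+\hbar+3\hbar^2+\cdots. \]
This series also appears in the relations for curves of compact type in \cite{P2}. For any series $f(\hbar)$, write
\[ \partial f=\frac{f(\psi)-f(-\psi')}{\psi+\psi'}. \]
On an edge $e$ this is evaluated at $(\psi_e,\psi'_e)$.

An {\it insertion} is a pair $u=(a,b)$ of polynomials in $\hbar$. It has {\it weight} at most $w$ if $2\deg a\leq w$ and $2\deg b+1\leq w$, where $\deg0=-\infty$. For $m\geq1$ and insertions $u_i=(a_i,b_i)$, define $Y^m_g(u_1,\ldots,u_n)$ as a sum over stable stars with the frozen legs on the root, weighted by $1/|\mathrm{Aut}|$. Outer vertices without legs are allowed here. The decorations are:
\begin{itemize}
\item $\kappa(\sC)$ on the root, and $(-1)^h\lambda_h$ on an outer vertex of genus $h$;
\item $-\partial\sC$ on each edge;
\item $(a_i\sC+b_i)(\psi_i)$ on the leg $i$ if it is on the root, and $a_i(\psi_i)$ otherwise.
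\end{itemize}
If $m=1$, we add the term $-\sC(-\psi_*)\,(-1)^g\lambda_g\prod_i a_i(\psi_i)$.

\begin{prop}\label{prop:star}
If $u_i$ has weight at most $w_i$, then the degree $D$ part of $Y^m_g(u_1,\ldots,u_n)$ vanishes in $\cQ$ whenever $2D>2g-2+m+\sum_i w_i$.
\end{prop}

\noindent
{\bf Proof}:
Take $W=z^2/2-tz-\epsilon\log z$, $\phi=dz/z$ and $\omega_a=z^a\phi$. Now $z_1+z_2=t$, $z_1z_2=-\epsilon$, and the Hessian in the coordinate $\log z$ is $z_i(z_i-z_j)$. So the coefficients of $K$ lie in $\mathbb{Q}[t,\epsilon^{\pm1},(t^2+4\epsilon)^{-1}]$. By Lemma \ref{lem:airy} they lie in $\mathbb{Q}[t,\epsilon^{\pm1}]$. Give $z,t$ degree $1$ and $\epsilon,\hbar$ degree $2$, so that $\la z^a\phi\ra_i$ has degree $a-1$. By homogeneity we may study the divisor $\epsilon=0$ on the line $t=1$.

\vspace{4pt}
{\it Expansion at $\epsilon=0$.} Let $z_1\to1$ and $z_2\to0$. The series for color $1$ are regular in $\epsilon$. At $\epsilon=0$ we have $v=z-1$, so
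\[ \la\phi\ra_1=\sC+O(\epsilon),\qquad \la z\phi\ra_1=1+O(\epsilon). \]
For color $2$, there is a formal coordinate $\zeta=-z(1+\cdots)\in\mathbb{C}[[z,\epsilon]]$ in which $W=\zeta-\epsilon\log\zeta$ up to a function of $\epsilon$. To find it, start with $\zeta=-z$. If the error has order $k\geq2$ in $(\zeta,\epsilon)$, write it as $(\zeta-\epsilon)f$ plus a function of $\epsilon$, and replace $\zeta$ by $\zeta e^f$. The new error has order at least $2k-1$, so this process converges. By \eqref{eqn:stirling} we get
\[ \la\phi\ra_2=\mu\gamma,\qquad \la z\phi\ra_2=\epsilon\,\nu\gamma,\qquad\text{with } \mu,\nu\in\mathbb{C}[[\epsilon,\hbar]],\quad \mu=1+O(\epsilon). \]
Since $\gamma(\hbar)\gamma(-\hbar)=1/\epsilon$, the series $\epsilon K_{00}$, $K_{01}$, $K_{10}$, $K_{11}$ have polynomial coefficients. Their degrees are $0,-1,-1,0$. Evaluating at $\epsilon=0$ gives $K=\mathrm{diag}(1/\epsilon,1)$, so the pair is good. Substituting in the definition of $E_{ij}$, we find
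\begin{align*}
E_{11}&=O(\epsilon),\\
E_{12}&=\epsilon\,\gamma(\psi')\Big(-\frac{\sC(\psi)+\nu(\psi')|_{\epsilon=0}}{\psi+\psi'}+O(\epsilon)\Big),\\
E_{22}&=\frac{1-\epsilon\,\gamma(\psi)\gamma(\psi')}{\psi+\psi'}+\gamma(\psi)\gamma(\psi')\,O(\epsilon^2).
\end{align*}
Because $E_{12}$ is a power series, $\nu|_{\epsilon=0}=-\sC(-\hbar)$.

\vspace{4pt}
{\it The limit of the graph sum.} Identify an insertion $(a,b)$ with the form $a\phi+bz\phi$, and let
\[ \Omega=\Omega_g(u_1,\ldots,u_n,z\phi,\ldots,z\phi), \]
with $z\phi$ on the $m$ frozen legs. Expand $E_{22}$ into its two terms, and group the vertices of color $2$ into {\it blocks} connected by the first term. Assign the factors $\gamma$ to the blocks. By \eqref{eqn:mumford} and Lemma \ref{lem:hodge}, the sum over the inner structure of a block of genus $h$ is
\[ \kappa(\mu)\,\Lambda_h=(-1)^h\lambda_h\,\epsilon^{-1}+O(1). \]
Consider the graph obtained by contracting the blocks. Suppose it has $v$ vertices of color $1$, $v'$ blocks, first Betti number $l$, $c$ edges with both ends on blocks, and $f$ frozen legs on blocks. It has $v+v'-1+l$ edges, so the order of its contribution in $\epsilon$ is at least
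\[ (v+v'-1+l)+c+f-v'=v-1+l+c+f. \]
If $v\geq1$, this number is nonnegative. It is zero only for a star whose root has color $1$ and carries the frozen legs. If $v=0$, then $f=m$ and the number is again nonnegative. It is zero only if $m=1$ and the graph is a single block without edges. So $\Omega$ is regular at $\epsilon=0$, and the expansions above show that its value at $(t,\epsilon)=(1,0)$ is $Y^m_g(u_1,\ldots,u_n)$.

Together with Lemma \ref{lem:airy}, this shows that $\Omega\in\cQ_{g,n+m}[t,\epsilon]$. By linearity we may assume that $u_i=\hbar^{k_i}z^{j_i}\phi$ with $w_i=2k_i+j_i$. Then the degree $D$ part of $\Omega$ is homogeneous in $(t,\epsilon)$ of degree $2g-2+m+\sum_i w_i-2D$. It vanishes when this number is negative.
$\Box$

\subsection{Computing push-forwards of $\Xi^m_g$}

Add regular legs with variables $y_1,\ldots,y_j$, and forget them:
\[ \widetilde\Xi(\vx)=\sum_{j\geq0}\frac{(-1)^j}{j!}\,\pi_{j*}\,[y_1^2\cdots y_j^2]\;\Xi^m_g(\vx,y_1,\ldots,y_j). \]
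In the $j$-th term, the coefficient of $\vx^{\vd}$ has degree $|\vd|+j$. So $\Xi^m_{g,\vd}$ is the degree $|\vd|$ part of the coefficient of $\vx^{\vd}$ in $\widetilde\Xi$. We will express $\widetilde\Xi$ through $Y^m$.

\begin{lem}\label{lem:theta}
Let $\pi$ be the map to $\Mb_{h,I\cup\{*\}}$ forgetting a point with variable $y$, and let $s$ be an independent variable. Modulo $y^3$,
\[ \pi_*\frac{\theta^{[a]}}{1+s\psi_*}=\frac{-s\,\theta^{[a]}+y^2(h-a+1)\,\theta^{[a-1]}}{1+s\psi_*}. \]
\end{lem}

\noindent
{\bf Proof}:
Let $D_i$ and $D_*$ be the sections of $\pi$, and let $C_e$ be the divisor swept out by the tails of type $e$. On the source, $\theta=\pi^*\theta+y\ell+y^2\vartheta$, where
\[ \ell=x_I\psi_*-\sum_i x_iD_i-\sum_e x_eC_e, \]
and $2\vartheta$ is $\psi_y+\psi_*$ minus the boundary divisors separating $y$ from $*$. The fibre degrees of $\ell$ and $\vartheta$ are $0$ and $h$, and both classes restrict to zero on $D_*$. Moreover $\ell$ has degree zero on each tail. Hence $\pi_*(\ell\psi_*)=\pi_*(\ell C_e)=0$, and
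\[ \pi_*\ell^2=-\sum_i x_i\Big(x_I\psi_*+x_i\psi_i-\sum_{e:\,i\in I_e}x_e\delta_e\Big)=-2\theta. \]
So $\pi_*\theta^{[a]}=y^2(h-a+1)\theta^{[a-1]}$ modulo $y^3$. The lemma follows from $\psi_*^k=\pi^*\psi_*^k+D_*\,\pi^*\psi_*^{k-1}$.
$\Box$

We need the series
\[ f(x,\hbar)=\sum_{j\geq0}\frac{1}{2^jj!}\,\frac{d^{2j}}{dx^{2j}}\,\frac{x^j}{1-x\hbar}
=\sum_{d,j\geq0}\frac{(d+2j)!}{2^j\,j!\,d!}\,x^d\hbar^{d+j}. \]
Comparing coefficients gives $f(0,\hbar)=\sC$ and $df/dx=(1-x\hbar)f-1$. Hence
\[ f=\alpha\,\sC+\beta,\qquad \alpha(x,\hbar)=e^{x-x^2\hbar/2},\qquad \beta(x,\hbar)=-\alpha(x,\hbar)\int_0^x\frac{dy}{\alpha(y,\hbar)}. \]
Put $u(x)=(\alpha,\beta)$. The coefficient of $x^d$ in $u(x)$ is an insertion of weight at most $d$. We also put $\Theta_h=(-1)^h\lambda_he^{-\theta}$.

\begin{lem}\label{lem:XiY}
In $\cQ$ we have
\begin{equation}\label{eqn:XiY}
\widetilde\Xi=\sum_T\xi_{T*}\Big(Y^m_{g_0}\otimes\bigotimes_e\Theta_{h_e}\Big)-\delta_{m,1}\,\beta(x_{[n]},-\psi_*)\,\Theta_g .
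\end{equation}
The sum is over the stars $T\in\cT^m_{g,n}$. In $Y^m_{g_0}$, a leg $i$ on the root has insertion $u(x_i)$, and an edge $e$ has insertion $-\partial u(x_e)$, in which the powers of $\psi'_e$ are placed on the outer vertex.
\end{lem}

\noindent
{\bf Proof}:
By a {\it branch} of a star in $\Psi^m\circ\mathbb{D}$ we mean a regular leg on the root, or an edge with its outer vertex. If $s$ is the sum of the variables on the branch, its decoration is respectively
\[ \frac1{1-s\psi}\qquad\text{or}\qquad \frac{-s\,\lambda_h\theta^{[h]}}{(1-s\psi)(1+s\psi')}=-\lambda_h\theta^{[h]}\;\partial\Big(\frac1{1-s\hbar}\Big). \]
Because of the factor $1/j!$, we can sum over the $y$-legs on each branch separately. Taking the coefficient of $y_1^2\cdots y_j^2$ in a function of $s$ amounts to applying $2^{-j}(d/ds)^{2j}$. There are three kinds of branches.

(a) A branch of genus $0$ with no $x$-leg and $j\geq1$ $y$-legs. Forgetting all but one of them leaves a leg on the root with decoration $(-s)^{j-1}/(1-s\psi)$. The sum over $j$ is
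\[ -\sum_{j\geq1}\frac{(2j)!}{2^jj!}\,\psi^{j+1}=\psi\big(1-\sC(\psi)\big). \]
By \eqref{eqn:kappa}, forgetting the legs that remain produces $\kappa(\sC)$ on the root. If the root becomes unstable in this step, the term is zero for dimension reasons.

(b) A branch of genus $0$ with one $x$-leg $i$ and $j\geq0$ $y$-legs. It becomes the leg $i$ on the root with decoration $(-s)^j/(1-s\psi)$. The sum over $j$ is $f(x_i,\psi_i)$.

(c) Any other branch stays stable. Let $\Delta$ be the operator on polynomials in a formal variable $\theta$ given by $\Delta\theta^{[a]}=(h-a+1)\theta^{[a-1]}$. By Lemma \ref{lem:theta}, forgetting the leg $y_l$ applies $-s+y_l^2\Delta$ to the decoration. The first summand turns $1/(1-s\hbar)$ into $f$, as in (b). The second turns $\theta^{[h]}$ into
\[ e^{-\Delta}\theta^{[h]}=\sum_{l=0}^h(-1)^l\theta^{[h-l]}. \]
By \eqref{eqn:DR}, the branch becomes an edge with decoration $-\partial f(x_e)$ and an outer vertex with decoration $\Theta_h$. This vertex may have no legs, in which case $x_e=0$.

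As in (c), the extra term of \eqref{eqn:master} for $m=1$ becomes $-f(x_{[n]},-\psi_*)\Theta_g$.

To compare this with \eqref{eqn:XiY}, expand $\exp(\frac12\sum x_e^2\delta_e)$ by \eqref{eqn:delta}. The result is a sum over trees with edge decorations $(1-e^{-x_e^2(\psi_e+\psi'_e)/2})/(\psi_e+\psi'_e)$. Summing separately over the parts beyond the edges at the root, we get
\begin{equation}\label{eqn:Theta}
\alpha(x_I,-\psi_*)\,\Theta_h=\sum_T\xi_{T*}\Big((-1)^{h_0}\lambda_{h_0}\prod_i\alpha(x_i,\psi_i)\prod_e\big(-\partial\alpha(x_e)\big)\,\Theta_{h_e}\Big).
\end{equation}
Here $T$ runs over the stars in $\cT^1_{h,|I|}$, $h_0$ is the genus of the root, and $i$ runs over the regular legs on the root. Now split the edge decoration in (c) as
\[ -\partial f=-\big(\partial\alpha\cdot\sC(\psi)+\partial\beta\big)\;-\;\partial\sC\cdot\alpha(x_e,-\psi'). \]
The first term attaches $\Theta_h$ to the root of $Y^m$ through the insertion $-\partial u(x_e)$. It vanishes if $x_e=0$. By \eqref{eqn:Theta}, the second term gives an outer vertex of $Y^m$, whose legs have insertions $u(x_i)$ or are attached to classes $\Theta$ through insertions $-\partial u$. Together with (a) and (b), these are exactly the terms of \eqref{eqn:XiY} coming from the stars in the definition of $Y^m$.

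For $m=1$, substitute $f=\alpha\sC+\beta$ in the extra term. By \eqref{eqn:Theta}, the summand $\alpha\sC$ gives the terms coming from the extra term of $Y^1$. The summand $\beta$ gives the last term of \eqref{eqn:XiY}.
$\Box$

\vspace{6pt}
\noindent
{\bf Proof of Theorem \ref{thm:pixton}}:
Consider a nonzero term of degree $D$ in the coefficient of $\vx^{\vd}$ in \eqref{eqn:XiY}. We have three bounds on its factors.
\begin{itemize}
\item The coefficient of $x^c$ in $u(x)$ has weight at most $c$.
\item The coefficient of $x^c(\psi')^k$ in $\partial u(x)$ has weight at most $c-2k-2$. The edge and $(\psi')^k$ contribute $k+1$ to $D$.
\item A term of $\Theta_h$ of degree $c$ in $\vx$ is a class of degree $h+c/2$.
\end{itemize}
Combining these with Proposition \ref{prop:star} gives $2D\leq 2g-2+m+|\vd|$. The last term of \eqref{eqn:XiY} satisfies the same bound, since $2k+1\leq c$ for each monomial $x^c\hbar^k$ of $\beta$.

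Taking $D=|\vd|$, we conclude that $\Xi^m_{g,\vd}=0$ in $\cQ$ for $|\vd|>2g-2+m$. For $m\geq2$ we have $\Xi^m=\Psi^m\circ\mathbb{D}$, so Proposition \ref{prop:criterion} gives $B^m_{g,\vd}=0$ in $\cQ$.
$\Box$

\section{Proof of Theorem \ref{thm:integral}}\label{sec:integral}

Fix $g\geq0$, $n\geq1$ and $m\geq2$, and put $N=2g-2+m$. This is the number of zeros of a differential with simple poles at the frozen points. We use such a differential to build a vector bundle of rank $N$, and apply Proposition \ref{prop:criterion} to its Chern classes. Differentials with prescribed residues were used to study the moduli of curves by Grushevsky and Krichever \cite{GK}.

By \cite{EG}, to compute Chow groups up to a given degree we may replace $\Mb_{g,n+m}$ by a smooth quasi-projective variety $S$, open in a vector bundle over it. Let $\pi:\mathcal{C}\to S$ be the universal curve and $\omega$ its dualizing sheaf. Let $p_i$ be the regular sections, $q_j$ the frozen sections, and $Q=\sum_jq_j$. As before, $C_e\subset\mathcal{C}$ is the divisor swept out by the tails of type $e$. For $\vx\in(\mathbb{Z}_{\geq0})^n$ define
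\[ \ell_i=p_i+\sum_{e:\,i\in I_e}C_e,\qquad L=\cO\Big(\sum_i x_i\ell_i\Big),\qquad V(\vx)=R\pi_*\big(L\otimes\omega(Q)\big)-R\pi_*L . \]
The class $V(\vx)\in K(S)$ has rank $N$.

\subsection{Vanishing of Chern classes of $V(\vx)$}

\begin{prop}\label{prop:chern}
If $k>N$, then $\rho_g\,c_k(V(\vx))=0$.
\end{prop}

Let $A\to S$ be the space of sections $\eta$ of $\omega(Q)$ on the fibres of $\pi$ with residues $(m-1,-1,\ldots,-1)$ at the frozen points. No proper nonempty subset of these residues has sum zero. The space $A$ is a torsor under the Hodge bundle, so $\CH^*(A)=\CH^*(S)$.

\begin{lem}\label{lem:component}
Let $(C,\eta)$ be a geometric point of $A$. Let $X$ be an irreducible component of $C$ on which $\eta$ vanishes and $\ell_i$ has nonzero degree. Then some connected component of $\overline{C\setminus X}$ containing $q_1$ or $p_i$ meets $X$ in at least two points.
\end{lem}

\noindent
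{\bf Proof}:
Suppose not. There is no frozen point on $X$. Let $D$ be the connected component containing $q_1$. It meets $X$ in one node, where $\eta$ has residue zero. By the residue theorem, $D$ contains all frozen points.

The divisor $C_e$ has degree $-1$ on the component of the tail through its attaching node, degree $1$ on the other component through this node, and degree $0$ elsewhere. If $p_i\in D$, no tail containing $p_i$ is attached at a point of $X$, so $\ell_i$ has degree $0$ on $X$. If $p_i\notin D$, the tail $\overline{C\setminus D}$ contributes $-1$ to this degree. There is exactly one more contribution, equal to $1$. It comes from $p_i$ if $p_i\in X$, and otherwise from the connected component of $\overline{C\setminus X}$ containing $p_i$, which is a tail by assumption. In both cases the degree is $0$, a contradiction.
$\Box$

\vspace{6pt}
\noindent
{\bf Proof of Proposition \ref{prop:chern}}:
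On the universal curve over $A$, consider the complex
\[ \mathcal{K}=\big[\,L\xrightarrow{\ \eta\ }L\otimes\omega(Q)\,\big] \]
in degrees $0$ and $1$. On a fibre, $\mathbb{H}^0(\mathcal{K})$ is the space of sections of $L$ killed by $\eta$. By Serre duality, $\mathbb{H}^2(\mathcal{K})$ is dual to the space of sections of $L^{-1}(-Q)$ killed by $\eta$. Let $A^{\mathrm{bad}}\subset A$ be the closed set where one of these spaces is nonzero. On its complement, $\mathbb{H}^1(\mathcal{K})$ is a vector bundle of rank $N$ with class $V(\vx)$. By the localization sequence, it suffices to show that $\rho_g[Y]=0$ in $\CH_*(A)$ for each subvariety $Y\subset A^{\mathrm{bad}}$.

Let $(C,\eta)$ be the geometric generic point of $Y$. A section killed by $\eta$ vanishes on all components where $\eta\neq0$. If $L$ had degree zero on all other components, such a section would vanish everywhere, since $C$ is connected. So there are $X$ and $i$ as in Lemma \ref{lem:component}. Let $D$ be the connected subcurve given by that lemma, and put $E=X\cap D$ and $r=|E|$. Then $2\leq r\leq g+1$, and $\eta$ has residue zero at each node in $E$. The component $X$ contains $p_i$ or a branch of the attaching node of a tail. Since tails are determined by their types, $X$ is invariant under the absolute Galois group of $\mathbb{C}(Y)$. Hence so are $D$ and $E$.

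The scheme of branches at nodes of the fibres of $\pi$ is finite and unramified over $S$. So for each $j$, the scheme of $j$-element sets of such branches in one fibre is finite over $S$. On this scheme, the sum of the residues along the chosen branches is a linear form $\mathrm{res}$ on $\pi_*\omega(Q)$. Let $S'$ be the locus where $\mathrm{res}$ is nonzero on the Hodge bundle. The condition means that the sum of the chosen oriented edges is nonzero in $H^1$ of the dual graph. An edge contraction induces an injection on $H^1$, so $S'$ is open and closed. In particular $S'$ is finite over $S$.

Put $A'=A\times_SS'$, and let $A'_0\subset A'$ be the zero locus of $\mathrm{res}$. This is an affine bundle over $S'$, so $\CH_*(A'_0)$ is generated by the preimages of subvarieties $U\subset S'$. Such a preimage is the divisor of the function $\mathrm{res}$ on $A'|_U$. Hence the push-forward $\CH_*(A'_0)\to\CH_*(A)$ is zero.

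Now let $0<j<r$ and let $J$ be a $j$-element subset of $E$, with the branches taken on $X$. Since $D$ is connected, the dual graph has a cycle which uses exactly one edge of $J$. So $J$ defines a geometric point of $A'_0$ over the generic point of $Y$. The degree of its closure over $Y$ is the size of the Galois orbit of $J$. Summing over the orbits gives $\binom rj[Y]=0$. The greatest common divisor of the numbers $\binom rj$, $0<j<r$, is $p$ if $r$ is a power of a prime $p$, and is $1$ otherwise. In both cases it divides $\rho_g$.
$\Box$

\subsection{Computing $c(V(\vx))$}

For distinct types, write $e'\succ e$ if $h_{e'}\geq h_e$ and $I_{e'}\supset I_e$. Put $u_e=\sum_{e'\succ e}x_{e'}\delta_{e'}$ and $r_e=2h_e-1+|I_e|$, and define
\begin{equation}\label{eqn:Z}
Z^m_g(\vx)=\prod_e\Big(\frac{1+u_e+x_e\delta_e}{1+u_e}\Big)^{r_e}\;\prod_{i=1}^n\Big(1-x_i\psi_i+\sum_{e:\,i\in I_e}x_e\delta_e\Big)^{-1}.
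\end{equation}

\begin{lem}\label{lem:Zvanish}
If $|\vd|>N$, then $\rho_g\,\vd!\,Z^m_{g,\vd}=0$.
\end{lem}

\noindent
{\bf Proof}:
Let $\omega_{\log}=\omega(Q+\sum_i p_i)$, and for $\mathcal{F}\in K(\mathcal{C})$ let $\chi(\mathcal{F})=R\pi_*(\mathcal{F}\otimes\omega_{\log})-R\pi_*\mathcal{F}$. The residue trivializes $\omega_{\log}$ along $p_i$, and also along the locus $\nu_e\subset C_e$ of attaching nodes. So $\chi$ is unchanged when a line bundle on $\mathcal{C}$ is twisted by $p_i$, or a line bundle on $C_e$ is twisted by $\nu_e$. It follows that
\[ V(\vx)=\chi(L)-\sum_i p_i^*L=\chi\Big(\cO\big(\textstyle\sum_e x_eC_e\big)\Big)-\displaystyle\sum_i p_i^*L . \]
The total Chern class of $-\sum_i p_i^*L$ is the second product in \eqref{eqn:Z}.

Add the divisors $C_e$ one at a time, with $e'$ before $e$ whenever $e'\succ e$. The restriction of $\cO(C_{e'})$ to $C_e$ is $\pi^*\cO(\delta_{e'})$ if $e'\succ e$. It is $\pi^*\cO(\delta_e)(-\nu_e)$ if $e'=e$, and it is trivial if the two types are incomparable. Therefore
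\[ \chi\Big(\cO\big(\textstyle\sum_e x_eC_e\big)\Big)=\chi(\cO)+\displaystyle\sum_e\sum_{a=1}^{x_e}\iota_{e*}\big(H_e\otimes\cO(u_e+a\delta_e)\big), \]
where $\iota_e:\delta_e\to S$ is the inclusion, and $H_e\in K(\delta_e)$ is the push-forward of $(\omega_{\log}-\cO)|_{C_e}$. The class $H_e$ has rank $r_e$ and does not depend on $\vx$.

For a smooth divisor $\iota:\delta\to S$ with normal bundle $\mathcal{N}$ and $t=c_1(\mathcal{N})$, Riemann-Roch without denominators \cite[Theorem 15.3]{Fu} states that
\[ c(\iota_*H)=1+\iota_*\frac{c(H)/c(H\otimes\mathcal{N}^\vee)-1}{t}, \]
where the division is done formally. Both sides are multiplicative in $H$, so this holds for all $H\in K(\delta)$. Let $f_e(y)=\sum_jc_j(H_e)(1+y)^{r_e-j}$. The product over $a$ telescopes, and the type $e$ contributes to $c(V(\vx))$ the factor
\[ 1+\iota_{e*}\frac{f_e(u_e+x_et)/f_e(u_e)-1}{t}. \]

In all these factors, each variable $x_i$ occurs multiplied by a divisor class. So $c_k(V(\vx))$ is given by a polynomial in $\vx$ of degree at most $k$ with coefficients in $\CH^k(S)$. Its part of degree $k$ is obtained by dropping the positive degree Chern classes of $H_e$ and $\chi(\cO)$, so it equals $\sum_{|\vd|=k}Z^m_{g,\vd}\,\vx^{\vd}$. For $|\vd|=k$, take the $d_i$-th finite difference in $x_i$ for each $i$. This writes $\vd!\,Z^m_{g,\vd}$ as an integer combination of classes $c_k(V(\vx))$, and Proposition \ref{prop:chern} applies.
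$\Box$

\begin{lem}\label{lem:Ztail}
There is a tail system $G$ such that $Z^m=\Psi^m\circ G$ for all $m\geq2$.
\end{lem}

\noindent
{\bf Proof}:
Formula \eqref{eqn:Z} is a power series with integer coefficients in the quantities $x_e\delta_e$ and $x_i\psi_i$. Sort its monomials by the set of types which occur in them. By \eqref{eqn:delta}, only the edge sets of trees $T\in\cT^m_{g,n}$ contribute.

Fix $T$ and set $\delta_e=0$ for $e\notin E(T)$. Then \eqref{eqn:Z} becomes a product of $(1-x_i\psi_i)^{-1}$ over the legs on the root, and of one factor for each edge $e$ at the root. This factor depends only on $e$ and the part of $T$ beyond it. The sum of the monomials involving all edges of $T$ factors in the same way. Now apply \eqref{eqn:delta}. Define $G^k_h(\vx_I)$ as the coefficient of $\psi_e^k$ in the factor of an edge $e$ of type $(h,I)$, pushed forward to $\Mb_{h,I\cup\{*\}}$ and summed over all possible trees beyond $e$. It does not depend on $g$ or $m$, and $Z^m=\Psi^m\circ G$. Since $\psi_e^k$ arises only from powers $(x_e\delta_e)^a$ with $a>k$, the series $G^k_h(\vx_I)$ is divisible by $x_I^k$.
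$\Box$

Lemmas \ref{lem:Zvanish} and \ref{lem:Ztail} and Proposition \ref{prop:criterion} give the first equality in Theorem \ref{thm:integral}.

\subsection{Removing the dependence on $\vd$}

The second equality follows by carrying out the reductions of \cite[Section 7]{BS} and \cite[Theorem 1.1]{LW} over the integers. Both come from the identity
\begin{align}
(1-x_1\psi_1)\,B^m_g(\vx)={}&B^{m+1}_g(x_2,\ldots,x_n)\nonumber\\
&-\sum_{(h,I):\,1\in I}x_I\;\xi_*\Big(B^m_{g-h}(\vx_{[n]\setminus I},x_I)\otimes B^2_h(\vx_{I\setminus\{1\}})\Big),\label{eqn:rec}
\end{align}
where the sum is over types. To prove it, note that the left side is \eqref{eqn:B} without the factor for the leg $1$. If this leg is on the root, regard it as frozen. Otherwise cut the edge which leads from its vertex towards the root. On the root side the cut edge becomes a regular leg with variable $x_I$. On the other side, the cut edge and the leg $1$ become frozen legs.

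Let $N_g=\rho_g(2g+1)!$, so that $N_h$ divides $N_g$ for $h\leq g$. We prove by induction on $2g+n+m$, and then on $m$, that $N_gB^m_g(\vx)$ has degree at most $2g-2+m$ in $\vx$. This is clear for $n=0$. The induction hypothesis applies to both factors in the sum in \eqref{eqn:rec}. So $N_g$ times this sum has degree at most
\[ 1+\big(2(g-h)-2+m\big)+2h=2g-1+m. \]

Let $m=2$. If $|\vd|=2g+1$, then $\vd!$ divides $(2g+1)!$, so $N_gB^2_{g,\vd}=0$ by the first equality. If $|\vd|>2g+1$, we may assume $d_1>0$. Then \eqref{eqn:rec} gives $N_gB^2_{g,\vd}=\psi_1N_gB^2_{g,(d_1-1,d_2,\ldots,d_n)}$, which vanishes by induction on $|\vd|$.

Let $m>2$. Apply \eqref{eqn:rec} with $n+1$ regular legs and $m-1$ frozen legs, and set the first variable to zero. This shows that $N_gB^m_g(\vx)$ has degree at most $2g-1+(m-1)$, as required. Theorem \ref{thm:integral} is proved.
$\Box$

\section{Proof of Theorem \ref{thm:sharp}}\label{sec:sharp}

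\subsection{Classes of degree at most $2g+m-2$}

We first reduce (i) to the case $n=1$. For $n\geq2$, let $\iota:\Mb_{g,1+m}\to\Mb_{g,n+m}$ attach at the first point a fixed smooth rational curve carrying all regular points. Put $x=x_{[n]}$. The classes $\psi_i$ of the regular points pull back to zero, and the only trees which contribute to $\iota^*B^m_g(\vx)$ are chains with all regular legs on the last vertex. The chains without an edge of type $(0,[n])$ give $(1-x\psi_1)B^m_g(x)$. The chains with such an edge give the same class multiplied by $x\psi_1/(1-x\psi_1)$. Hence $\iota^*B^m_g(\vx)=B^m_g(x)$, that is,
\[ \iota^*B^m_{g,\vd}=\frac{|\vd|!}{\vd!}\,B^m_{g,(|\vd|)}. \]

Now let $n=1$, and let $\psi_2$ be the class at a frozen point. Dijkgraaf's two-point formula (see \cite{FP}) and the string equation give
\[ \sum_{g\geq0}\int_{\Mb_{g,1+m}}\frac{1}{(1-x\psi_1)(1-y\psi_2)}=(x+y)^{m-2}\,e^{(x^3+y^3)/24}\sum_{j\geq0}\frac{j!}{(2j+1)!}\Big(\frac{xy(x+y)}2\Big)^j . \]
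The trees in \eqref{eqn:B} are chains, and this formula is the contribution of the root. Every other vertex contributes
\[ -x\sum_{h\geq1}\int_{\Mb_{h,2}}\frac1{1-x\psi_1}=1-e^{x^3/24}. \]
Summing the geometric series, we obtain
\[ \sum_{g\geq0}\int_{\Mb_{g,1+m}}\frac{B^m_g(x)}{1-y\psi_2}=(x+y)^{m-2}\,e^{y^3/24}\sum_{j\geq0}\frac{j!}{(2j+1)!}\Big(\frac{xy(x+y)}2\Big)^j . \]
The genus $g$ term is the part of degree $3g+m-2$, to which each $j$ with $0\leq j\leq g$ contributes. All coefficients are nonnegative, and the $j$-th summand contains $x^d$ for $j\leq d\leq 2j+m-2$. So every $x^d$ with $0\leq d\leq 2g+m-2$ occurs. This proves (i).

\subsection{Lower bounds for the order}

\begin{lem}\label{lem:order}
Let $g\geq1$, $m\geq2$ and $d\geq2$. For each odd $r$ with $3\leq r\leq 2g+1$, and for $r=4$, there is a homomorphism $\CH^d(\Mb_{g,1+m})\to\mathbb{Z}/r$ sending $B^m_{g,(d)}$ to a generator.
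\end{lem}

\noindent
{\bf Proof}:
For odd $r$, take the smooth projective model of $Y^r=X(X-1)$. It has genus $(r-1)/2$. The group $\mu_r$ fixes the three points over $0,1,\infty$ and acts faithfully on their cotangent lines. This gives a family of $3$-pointed curves over $B\mu_r$, on which $\psi_1^d$ generates $\CH^d(B\mu_r)=\mathbb{Z}/r$.

For $r=4$, take the cubics $Y^2=(X-e_1)(X-e_2)(X-e_3)$, where $e_1+e_2+e_3=0$ and the $e_i$ are not all zero. Mark the points $\infty$, $(e_1,0)$ and $(e_2,0)$. Let $\mathbb{G}_m$ act on $e_i$, $X$ and $Y$ with weights $2$, $2$ and $3$. Blowing up the singular locus of the total space gives a family of stable $3$-pointed curves, whose singular fibres consist of two components meeting in two nodes. The base is the weighted projective stack $\mathbb{P}(2,2)$. Its Chow ring is $\mathbb{Z}[u]/(4u^2)$, and $\psi_1=\pm u$. So $\psi_1^d$ generates $\CH^d=\mathbb{Z}/4$.

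In both cases, take the first point to be regular and the second to be frozen. If the family has genus $g$ and $m=2$, take the third point to be frozen too. Otherwise glue to the third point a fixed smooth curve carrying the missing genus and the other $m-1$ frozen points. No curve in the resulting family has a tail. So $B^m_{g,(d)}$ pulls back to $\psi_1^d$.
$\Box$

If $(2g+1)!$ is invertible in $R$, then so is $\rho_g(2g+1)!$, and the relations hold over $R$ by Theorem \ref{thm:integral}. Otherwise $R/pR\neq0$ for some prime $p\leq 2g+1$, and in particular $g\geq1$. By Lemma \ref{lem:order}, there is then a homomorphism $\CH^d(\Mb_{g,1+m})\otimes R\to R/pR$ sending $B^m_{g,(d)}$ to a unit, for every $d\geq2$. This proves (ii).

For $g=1$ we have $\rho_1\cdot3!=12$, so Theorem \ref{thm:integral} gives $12\,B^m_{1,\vd}=0$ for $|\vd|\geq m+1$. By Lemma \ref{lem:order}, the order of $B^m_{1,(d)}$ is divisible by $3$ and by $4$. This proves (iii) and completes the proof of Theorem \ref{thm:sharp}.
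$\Box$

\end{document}
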